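\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{ex}{Example}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }
\def\Sab{S_{a,b}}
\def\Zp{\mathbb{Z}_{(p)}}

\begin{document}

\begin{center}
{\large \bf Polynomial Reduction and the Decision Problem\\ for Super Congruences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that no algorithm decides super congruences for hypergeometric double sums. Using the terms of van Hamme's congruences, we turn any Diophantine equation into a super congruence that holds for all odd primes exactly when the equation has no solution. One quadratic polynomial, placed in a denominator or in a limit of summation, is enough. In the opposite direction, we prove that polynomial reduction decides the congruences modulo $p^r$ for single sums of order $r$ truncated at all multiples of $p$.
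\end{abstract}

\section{Introduction}

Symbolic summation is now a standard way to prove super congruences. A typical example is
\begin{equation}\label{vH}
\sum_{k=0}^{(p-1)/2} (-1)^k (4k+1) \left( \frac{(1/2)_k}{k!} \right)^3 \equiv (-1)^{(p-1)/2}\, p \pmod{p^3},
\end{equation}
where $p$ is an odd prime and $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$. It was conjectured by van Hamme \cite{vH}, proved by Mortenson \cite{Mor}, and proved again by Zudilin \cite{Zud} with a WZ pair. Hou, Mu and Zeilberger \cite{HMZ} replaced $4k+1$ by any of its odd powers. Their polynomial reduction subtracts telescoping terms until the weight has small degree, and so derives infinitely many congruences from one. See \cite{CLL,HM} for recent work on the WZ method.

For identities, such computations belong to a general algorithmic theory \cite{WZ}. It is natural to ask for the same in the case of congruences: is there an algorithm that reads a hypergeometric sum and decides whether a proposed congruence holds for all primes? We show that there is none, even for double sums built from the terms of \eqref{vH}.

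Fix an integer $r\ge1$ and a sign $z=\pm1$, and put
\begin{equation}\label{tl}
t_l=z^l\left(\frac{(1/2)_l}{l!}\right)^r .
\end{equation}
We consider three types of congruences:
\begin{gather}
\sum_{k=0}^{p^H-1}\ \sum_{l=0}^{p^M-1}\frac{p^N\,t_l}{p^N+l-L(p,k)}\equiv0\pmod{p^r},\label{A}\\
\sum_{k=0}^{p^H-1}\ \sum_{l=0}^{L(p,k)-1}\Bigl(z\bigl(l+\tfrac12\bigr)^r-l^r\Bigr)t_l\equiv0\pmod{p^r},\label{B}\\
\sum_{j=1}^{p-1}\ \sum_{k=0}^{p^H-1}\ \sum_{l=0}^{p^M-1}R(j,k,l)\,t_l\equiv0\pmod{p^r}.\label{C}
\end{gather}
The data are positive integers $H,M,N$, a polynomial $L\in\mathbb{Q}[n,k]$ of degree at most two in $k$, and a rational function $R\in\mathbb{Q}(j,k,l)$. In \eqref{A} a hypergeometric term is summed over a rectangle. In \eqref{B} the summand is fixed and only the region varies. In \eqref{C} a triple hypergeometric series, independent of $p$, is truncated to a box.

\begin{theo}\label{main}
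For each of the types \eqref{A}, \eqref{B} and \eqref{C}, no algorithm decides from the data whether the congruence holds for all odd primes. This remains true if it is known in advance that the sum is well defined and $p$-integral, and that the congruence either holds for all odd primes or fails modulo $p$ for infinitely many.
\end{theo}

In particular, allowing finitely many exceptional primes does not help. It also follows that the first exceptional prime has no computable bound, that some true super congruences cannot be proved in ZFC (if ZFC is consistent), and that the Riemann hypothesis is equivalent to a single super congruence.

Our second result describes a class in which the decision problem is solved by the reduction of \cite{HMZ}. Let $\alpha_1,\ldots,\alpha_r\in(0,1)$ and $z\neq0$ be rational, and generalize \eqref{tl} to
\begin{equation}\label{tk}
t_k=z^k\,\frac{(\alpha_1)_k\cdots(\alpha_r)_k}{k!^r},\qquad
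a(k)=z\prod_{i=1}^r(k+\alpha_i),\qquad b(k)=(k+1)^r .
\end{equation}
The difference space of \cite{HMZ} is
\[
\Sab=\{a(k)g(k+1)-b(k-1)g(k)\colon g\in\mathbb{Q}[k]\}.
\]

\begin{theo}\label{linear}
Let $t_k$ be given by \eqref{tk} and let $f\in\mathbb{Q}[k]$. If $f\in\Sab$, then for all but finitely many primes $p$,
\begin{equation}\label{np}
\sum_{k=0}^{np-1}f(k)t_k\equiv0\pmod{p^r}
\end{equation}
for every $n\ge1$. If $f\notin\Sab$, then for all but finitely many primes $p$ the congruence \eqref{np} fails for at least one $n\in\{1,\ldots,r\}$.
\end{theo}

The first assertion is the principle used in \cite{HMZ}. The second says that, at this modulus, the reduction misses nothing.

Several neighbouring problems are known to be algorithmic. Congruences for diagonals of rational functions modulo a fixed prime power are governed by finite automata \cite{RY,RZ}. Chen, Hou and Zeilberger \cite{CHZ} automated congruences modulo $p$, for all $p$, for partial sums of a class of constant term sequences. Ax \cite{Ax} decided the first-order statements that hold in every field $\mathbb{F}_p$. On the negative side, Garrabrant and Pak \cite{GP} proved that a parity problem for pattern-avoiding permutations is undecidable. We know of no earlier undecidability result for super congruences.

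The proof of Theorem \ref{main} rests on the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}. The idea of storing the unknowns as the digits of one integer, and testing digits by Kummer's theorem, is due to Matiyasevich; see Jones \cite{Jones} and Sun \cite{Sun}. Matiyasevich \cite{MatRH} also restated the Riemann hypothesis in terms of the parity of binomial coefficients. In our setting the base is the variable prime of the congruence, the only available test is the divisibility of $t_l$, and different solutions could cancel modulo $p$. We build all tests from one quadratic polynomial, and we prevent cancellation by assigning to each solution its own short interval of primes.

The scope of Theorem \ref{main} should be stated clearly. Its sums leave the proper hypergeometric setting of \cite{WZ}, through a nonlinear denominator or a curved boundary. We do not settle the decision problem for proper terms summed over boxes; see Conjecture \ref{conj}.

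Section 2 proves Theorem \ref{linear}. Section 3 expresses a system of quadratic inequalities as a condition on the digits of one integer. Section 4 applies this to prove Theorem \ref{main} and its consequences. Throughout, $\mathbb{N}$ is the set of nonnegative integers and $\Zp$ is the ring of rationals with denominator prime to $p$.

\section{The case when the truncation is linear}

In this section $t_k$ is given by \eqref{tk}. Write
\[
\delta(g)=a(k)g(k+1)-k^rg(k),
\]
so that $\Sab=\delta(\mathbb{Q}[k])$. Telescoping gives
\begin{equation}\label{tele}
\sum_{k=0}^{n-1}\delta(g)(k)\,t_k=n^rg(n)\,t_n .
\end{equation}
Let $\sigma=\alpha_1+\cdots+\alpha_r$. Put $d=r$ if $z\ne1$, and $d=r-1$ if $z=1$. If $g$ is monic of degree $s$, then $\delta(g)$ has degree $d+s$. Its leading coefficient is $z-1$ when $z\neq1$, and $s+\sigma$ when $z=1$. Hence every $f\in\mathbb{Q}[k]$ can be written uniquely as
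\begin{equation}\label{red}
f=\delta(g)+\rho,\qquad \deg\rho<d .
\end{equation}
This is the polynomial reduction of \cite[Section 2]{HMZ}.

Let $D$ be a common denominator of the $\alpha_i$. We call a prime $p$ \emph{good} if $p>2rD$, if $z$ is a unit of $\Zp$, and if $z-1$ is zero or a unit of $\Zp$. Fix a good prime. Since $(\alpha)_k/k!=(-1)^k\binom{-\alpha}{k}$, every $t_k$ lies in $\Zp$. We may therefore define a linear map
\[
\Psi\colon\Zp[k]\to(\mathbb{Z}/p^r)^r,\qquad
\Psi(f)=\left(\sum_{k=0}^{np-1}f(k)t_k\right)_{n=1,\ldots,r}.
\]
By \eqref{tele}, $\Psi(\delta(g))=0$ for all $g\in\Zp[k]$.

We first find the values of $\Psi$. The proof sums over blocks of length $p$, in the manner of Dwork \cite{Dwork}.

\begin{lem}\label{image}
Let $\Lambda$ be the image under $\Psi$ of the polynomials of degree less than $rp$. Then
\[
\Lambda\cong\mathbb{Z}/p\oplus\mathbb{Z}/p^2\oplus\cdots\oplus\mathbb{Z}/p^r .
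\]
\end{lem}

\pf
For $f\in\Zp[k]$ let
\[
\Phi_f(x)=\sum_{j=0}^{p-1}f(x+j)\,z^j\,\frac{(x+\alpha_1)_j\cdots(x+\alpha_r)_j}{(x+1)_j^r}
=\sum_{i\ge0}c_i(f)x^i .
\]
The denominators are units at $x=0$, so $c_i(f)\in\Zp$. For $0\le n<r$ we have
\[
\sum_{k=np}^{np+p-1}f(k)t_k=t_{np}\Phi_f(np)\equiv t_{np}\sum_{i=0}^{r-1}n^i\,p^ic_i(f)\pmod{p^r}.
\]
For $0\le j<np$, the positive integers $D(\alpha_i+j)$ are less than $p^2$, and for each $i$ exactly $n$ of them are divisible by $p$. Thus $(\alpha_i)_{np}$ and $(np)!$ both have valuation $n$, and $t_{np}$ is a unit. The Vandermonde matrix $(n^i)_{0\le n,i<r}$ is invertible over $\Zp$. Consequently $\Psi$ differs from the map
\[
f\mapsto\bigl(c_0(f),\,pc_1(f),\ldots,p^{r-1}c_{r-1}(f)\bigr)
\]
by an automorphism of $(\mathbb{Z}/p^r)^r$.

The polynomials $(k-j)^r$, $0\le j<p$, are pairwise comaximal in $\Zp[k]$. So for $0\le i<r$ there is an $f$ of degree less than $rp$ that is congruent to $k^i$ modulo $k^r$ and divisible by $(k-j)^r$ for $1\le j<p$. For this $f$ we have $\Phi_f(x)\equiv x^i\pmod{x^r}$. Hence $(c_0(f),\ldots,c_{r-1}(f))$ takes every value in $\Zp^r$, and the lemma follows.
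\qed

Let $V$ be the module of polynomials in $\Zp[k]$ of degree less than $d$.

\begin{lem}\label{small}
If $z\ne1$, then $\Psi(V)=\Lambda$. If $z=1$, then $\Psi(V)\supseteq p\Lambda$.
\end{lem}

\pf
If $z\neq1$, the reduction \eqref{red} divides only by the unit $z-1$, and the claim is immediate.

Let $z=1$. For $0\le s<rp$ the positive integer $D(s+\sigma)$ is less than $p^2$. So $s+\sigma$ is either a unit or $p$ times a unit. We call $s$ \emph{exceptional} in the second case.

Choose $a_i\in\{0,\ldots,p-1\}$ with $a_i\equiv-\alpha_i\pmod p$. In $\mathbb{F}_p[k]$ put
\[
\Pi(k)=\prod_{i=1}^r\prod_{j=1}^{a_i}(k-j),\qquad A=\deg\Pi=a_1+\cdots+a_r .
\]
Then $a(k)\Pi(k+1)=k^r\Pi(k)$, that is, $\delta(\Pi)=0$. An exceptional $s$ satisfies $s\equiv A\pmod p$. As $k^p-k$ is invariant under $k\mapsto k+1$, the operator $\delta$ also annihilates the rational function
\[
\Pi(k)\,(k^p-k)^{(s-A)/p}\in\mathbb{F}_p(k).
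\]
Its polynomial part $\bar g_s$ is monic of degree $s$, and the rest has negative degree. Since $\delta$ raises the degree of a rational function by at most $r-1$, we get $\deg\delta(\bar g_s)\le r-2$.

Lift $\bar g_s$ to a monic $g_s\in\Zp[k]$ of degree $s$. Then
\[
\delta(g_s)=\varphi_s+p\,\psi_s,\qquad \varphi_s\in V,\quad\psi_s\in\Zp[k],
\]
where $\psi_s$ has degree $d+s$ and its leading coefficient is the unit $(s+\sigma)/p$. The polynomials of degree less than $rp$ therefore have a basis made of $1,k,\ldots,k^{d-1}$, of polynomials $\delta(k^s)$ with $s$ not exceptional, and of polynomials $\psi_s$ with $s$ exceptional. Since $\Psi(\delta(k^s))=0$ and $p\Psi(\psi_s)=-\Psi(\varphi_s)$, we obtain $p\Lambda\subseteq\Psi(V)$.
\qed

\begin{theo}\label{oneprime}
Let $p$ be a good prime and let $\rho\in\Zp[k]$ have degree less than $d$. If $\Psi(\rho)=0$, then all coefficients of $\rho$ are divisible by $p$.
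\end{theo}

\pf
By Lemma \ref{image}, the group $\Lambda$ needs $r$ generators and $p\Lambda$ needs $r-1$. A finite abelian group needs at least as many generators as any subgroup, so by Lemma \ref{small} the group $\Psi(V)$ needs $d$ generators. If $\rho\notin pV$, then $\rho$ belongs to a basis of the free module $V$ of rank $d$. If also $\Psi(\rho)=0$, then $d-1$ elements generate $\Psi(V)$, a contradiction.
\qed

\noindent{\it Proof of Theorem \ref{linear}.}
Write $f$ as in \eqref{red}. All but finitely many primes are good and satisfy $g,\rho\in\Zp[k]$. If $\rho=0$, then \eqref{np} follows from \eqref{tele}. If $\rho\ne0$, then $\rho\not\equiv0\pmod p$ for all but finitely many $p$. For these primes $\Psi(f)=\Psi(\rho)\neq0$ by Theorem \ref{oneprime}.
\qed

\section{Digits and quadratic inequalities}

From now on $t_l$ is given by \eqref{tl}, $p$ is an odd prime, and $h=(p-1)/2$.

\begin{defi}
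An integer is \emph{low} if it is nonnegative and all its digits in base $p$ are at most $h$.
\end{defi}

We have $(1/2)_l/l!=4^{-l}\binom{2l}{l}$. By Kummer's theorem, the valuation of $\binom{2l}{l}$ is the number of carries in the addition $l+l$ in base $p$. Therefore
\begin{equation}\label{kummer}
t_l\ \text{is a unit of }\Zp\text{ if $l$ is low},\qquad t_l\equiv0\pmod{p^r}\ \text{otherwise}.
\end{equation}

\begin{lem}\label{blocks}
Let $w\ge1$ and let $Y=\sum_{j\ge0}y_jp^{wj}$ be a finite sum, where the $y_j$ are integers with $|y_j|<p^w/2$. Then $Y$ is low if and only if every $y_j$ is low.
\end{lem}

\pf
If every $y_j$ is low, the digits of $Y$ are obtained by juxtaposing blocks of $w$ digits, so $Y$ is low. Conversely, cut the digits of a low $Y$ into blocks of length $w$. This gives $Y=\sum_jy'_jp^{wj}$ with $y'_j$ low and $y_j'\le(p^w-1)/2$. The integers of absolute value less than $p^w/2$ are distinct modulo $p^w$, so $y_j=y'_j$ for all $j$.
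\qed

We store a vector $x=(x_1,\ldots,x_m)$ in the integer
\[
\langle x\rangle=\sum_{i=1}^mx_ip^{e_i},\qquad e_i=3\cdot5^i,
\]
and we put $G=\langle(h,\ldots,h)\rangle$.

\begin{lem}\label{mask}
The integers $k$ and $G-k$ are both low if and only if $k=\langle x\rangle$ for some $x\in\{0,\ldots,h\}^m$.
\end{lem}

\pf
The condition is clearly sufficient. Two low integers add without carries. So if $k$ and $G-k$ are low, each digit of $k$ is at most the corresponding digit of $G$.
\qed

\begin{defi}
A \emph{test} is a polynomial
\[
\phi(x)=c+2\sum_{\mu\in\mathcal M}\sigma_\mu\,\mu(x),
\]
where $\mathcal M$ is a set of at most three pairwise coprime monomials of degree $1$ or $2$ in $x_1,\ldots,x_m$, each $\sigma_\mu$ is $\pm1$, and $c$ is one of the expressions $0$, $2$, $-2$, $h$, $-h-1$.
\end{defi}

\begin{theo}\label{encode}
From tests $\phi_1,\ldots,\phi_s$ one can compute positive integers $H,M$ and a polynomial $L\in\mathbb{Q}[n,k]$, of degree at most two in $k$, with the following properties for every odd prime $p$.
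\begin{itemize}
\item[{\rm(1)}] For $0\le k<p^H$, the value $L(p,k)$ is an integer with $0<L(p,k)<p^M$ and $L(p,k)\equiv1\pmod p$.
\item[{\rm(2)}] If $0\le k<p^H$ and $L(p,k)$ is low, then $k=\langle x\rangle$ for some $x\in\mathbb{N}^m$ with $\phi_j(x)\ge0$ for all $j$.
\item[{\rm(3)}] Suppose that $x\in\mathbb{N}^m$ satisfies $0\le\phi_j(x)\le h$ for all $j$, and
\begin{equation}\label{size}
2x_i^2\le h,\qquad 4x_ix_{i'}\le h\qquad(1\le i,i'\le m,\ i\ne i').
\end{equation}
Then $\langle x\rangle<p^H$ and $L(p,\langle x\rangle)$ is low.
\end{itemize}
\end{theo}

\pf
For a monomial $\nu=\prod x_i^{n_i}$ put $e(\nu)=\sum n_ie_i$. By the uniqueness of expansions in base $5$, the map $e$ is injective on monomials of degree at most four. Let $\varepsilon_\nu=2$ if $\nu$ is a product of two different variables, and $\varepsilon_\nu=1$ otherwise. Then
\begin{equation}\label{power}
\langle x\rangle^q=\sum_{\deg\nu=q}\varepsilon_\nu\,\nu(x)\,p^{e(\nu)}\qquad(q=1,2).
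\end{equation}

We first treat one test $\phi$. Let $T=2e_m$. Let $\mathcal P$ be the set of pairs $(\mu,\nu)$ of monomials with $\mu\in\mathcal M$, $\deg\nu=\deg\mu$ and $\nu\neq\mu$. For such a pair put
\[
\pi(\mu,\nu)=T+e(\nu)-e(\mu).
\]
These numbers are nonnegative multiples of $3$, different from $T$. They are also pairwise different. Indeed, $\pi(\mu,\nu)=\pi(\mu',\nu')$ gives $\nu\mu'=\nu'\mu$. If $\mu\ne\mu'$, then $\mu$ divides $\nu$ by coprimality, which forces $\nu=\mu$ and is excluded. So $\mu=\mu'$ and $\nu=\nu'$.

Define
\[
Y_\phi(k)=c\,p^T+\sum_{\mu\in\mathcal M}\frac{2\sigma_\mu}{\varepsilon_\mu}\,p^{T-e(\mu)}k^{\deg\mu}
+h\sum_{\substack{(\mu,\nu)\in\mathcal P\\ \sigma_\mu=-1}}p^{\pi(\mu,\nu)} .
\]
By \eqref{power},
\begin{equation}\label{Y}
Y_\phi(\langle x\rangle)=\phi(x)\,p^T+\sum_{(\mu,\nu)\in\mathcal P}y_{\mu,\nu}\,p^{\pi(\mu,\nu)},
\end{equation}
where
\[
y_{\mu,\nu}=\begin{cases}
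2\varepsilon_\nu\nu(x)/\varepsilon_\mu,&\sigma_\mu=1,\\[2pt]
h-2\varepsilon_\nu\nu(x)/\varepsilon_\mu,&\sigma_\mu=-1.
\end{cases}
\]
For $x\in\{0,\ldots,h\}^m$, all coefficients in \eqref{Y} have absolute value at most $6h^2+h+1<p^3/2$. Lemma \ref{blocks} with $w=3$ now gives two facts.
\begin{itemize}
\item[(a)] If $x\in\{0,\ldots,h\}^m$ and $Y_\phi(\langle x\rangle)$ is low, then $\phi(x)$ is low, and in particular $\phi(x)\ge0$.
\item[(b)] If \eqref{size} holds and $0\le\phi(x)\le h$, then all coefficients in \eqref{Y} lie in $[0,h]$, so $Y_\phi(\langle x\rangle)$ is low.
\end{itemize}

Next we combine the tests. Let $H=e_m+1$, so that $G<p^H$, and put
\[
Y_1=k,\qquad Y_2=G-k,\qquad Y_{j+2}=Y_{\phi_j}(k)\quad(1\le j\le s).
\]
These are polynomials in $p,h,k$ with integer coefficients. Let $E$ bound their total degrees, let $C$ bound the sum of the absolute values of the coefficients of each, and put $W=HE+C$. For $p\ge3$ and $0\le k<p^H$ we have
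\[
|Y_j|\le Cp^{HE}<p^W/2 .
\]
Substitute $h=(p-1)/2$ and define
\[
L(p,k)=1+\sum_{j=1}^{s+2}Y_j\,p^{Wj}+p^{W(s+3)},\qquad M=W(s+3)+1 .
\]
The terms before the last one have a sum of absolute value less than $p^{W(s+3)}/2$, which proves (1). By Lemma \ref{blocks} with $w=W$, the integer $L(p,k)$ is low if and only if every $Y_j$ is low. So (2) follows from Lemma \ref{mask} and (a). Since \eqref{size} implies $x_i\le h$, assertion (3) follows from Lemma \ref{mask} and (b).
\qed

\section{The case when the truncation is quadratic}

We now choose the tests so that $L(p,k)$ is low for at most one $k$. This rules out cancellation in the sums.

\begin{theo}\label{isolate}
From $P\in\mathbb{Z}[y_1,\ldots,y_n]$, $n\ge1$, one can compute a polynomial $F\in\mathbb{Z}[y_1,\ldots,y_n]$, injective on $\mathbb{N}^n$ with values at least $2$, and data $H,M,L$ as in Theorem \ref{encode}{\rm(1)}, with the following property. Let $\mathcal E$ be the set of primes $p$ such that
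\begin{equation}\label{window}
4F(y)^6<p<4F(y)^6+4F(y)^4
\end{equation}
for some $y\in\mathbb{N}^n$ with $P(y)=0$. Then, for an odd prime $p$, the number of $k$ with $0\le k<p^H$ and $L(p,k)$ low is $1$ if $p\in\mathcal E$, and $0$ otherwise.
\end{theo}

\pf
Put $x_i=y_i$ for $i\le n$. We introduce further variables one at a time, each by an equation of one of the forms
\begin{equation}\label{slp}
x_a=1,\qquad x_a=x_b+x_c\ \ (b\neq c),\qquad x_a=x_bx_c,
\end{equation}
with $b,c<a$. A variable can be copied by multiplying it by $1$. So every nonzero polynomial in $y$ with coefficients in $\mathbb{N}$ can be obtained in this way. We proceed in three stages.

First write $P=P^+-P^-$, where $P^+$ and $P^-$ are nonzero and have coefficients in $\mathbb{N}$. Introduce variables until the constant $2$ has been obtained, and $P^+$, $P^-$ have been obtained as two different variables $x_\alpha$, $x_\beta$. Let $x_1,\ldots,x_{m_0}$ be the variables at this point.

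Second, put $g_1=x_1$ and
\[
g_i=(g_{i-1}+x_i)^2+g_{i-1}\qquad(2\le i\le m_0),
\]
using three new variables for each $i$. Let $F=g_{m_0}$. The map $(u,u')\mapsto(u+u')^2+u$ is injective on $\mathbb{N}^2$, so $F$ is injective on $\mathbb{N}^n$. For $y\in\mathbb{N}^n$, every variable introduced so far is at most $F$. In particular $F\ge2$.

Third, introduce $v=F\cdot F$ and $w=F\cdot v$. Let $x=(x_1,\ldots,x_m)$ be the full list of variables.

For each equation \eqref{slp} that was used, and for the equation $x_\alpha=x_\beta$, take the two tests $\pm2(\text{left side}-\text{right side})$. Their monomials are pairwise coprime, as required. Add the two tests
\begin{equation}\label{two}
h-2w^2,\qquad 2w^2+2v^2-h-1,
\end{equation}
and let $H,M,L$ be given by Theorem \ref{encode}.

Suppose that $0\le k<p^H$ and $L(p,k)$ is low. By Theorem \ref{encode}(2), $k=\langle x\rangle$ and all tests are nonnegative at $x$. So all the equations hold, $x$ is determined by $y$, and $P(y)=0$. The tests \eqref{two} give
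\[
2F^6\le h\le 2F^6+2F^4-1,
\]
which is equivalent to \eqref{window}. Thus $p\in\mathcal E$. As $F^6+F^4<(F+1)^6$, the prime $p$ determines $F(y)$. It therefore determines $y$, $x$ and $k$.

Conversely, let $P(y)=0$ and let \eqref{window} hold. Let $x$ be the corresponding list. The tests coming from equations vanish at $x$, and the tests \eqref{two} lie in $[0,h]$. We have $w=F^3$, and every other variable is at most $F^2$. Hence
\[
2x_i^2\le2F^6\le h,\qquad 4x_ix_{i'}\le4F^5\le2F^6\le h\qquad(i\ne i').
\]
By Theorem \ref{encode}(3), $\langle x\rangle<p^H$ and $L(p,\langle x\rangle)$ is low.
\qed

\begin{theo}\label{sums}
With the notation of Theorem \ref{isolate}, put $N=M+r-1$ and
\[
U(j,k,l)=\frac{(j-1)\,j^{2N}}{j^{2N}+(l-L(j,k))^2},\qquad R(j,k,l)=U(j+1,k,l)-U(j,k,l).
\]
For every odd prime $p$, the sums in \eqref{A}, \eqref{B} and \eqref{C} are well defined and lie in $\Zp$. Each of them is divisible by $p^r$ if $p\notin\mathcal E$, and is a unit if $p\in\mathcal E$.
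\end{theo}

\pf
Write $L_k=L(p,k)$ and let
\[
\Sigma=\sum_{k=0}^{p^H-1}t_{L_k}.
\]
By \eqref{kummer} and Theorem \ref{isolate}, every term of $\Sigma$ is divisible by $p^r$ if $p\notin\mathcal E$. If $p\in\mathcal E$, one term is a unit and the others are divisible by $p^r$. So $\Sigma$ has the stated property.

In \eqref{A} we have $|l-L_k|<p^M\le p^N$, so no denominator vanishes. The term with $l=L_k$ equals $t_{L_k}$. For $l\neq L_k$ the denominator has valuation at most $M-1$, and the term is divisible by $p^{N-M+1}=p^r$. Hence the sum is congruent to $\Sigma$ modulo $p^r$.

By \eqref{tele} with $g=1$, the sum in \eqref{B} equals $\sum_kL_k^r\,t_{L_k}$. Each $L_k$ is a unit, so the argument used for $\Sigma$ applies.

The denominator of $U$ is positive for $j\geq1$, and $U(1,k,l)=0$. So the sum over $j$ in \eqref{C} telescopes to $U(p,k,l)\,t_l$. We have $U(p,k,L_k)=p-1$, while $U(p,k,l)$ is divisible by $p^{2r}$ for the other $l<p^M$. Hence the sum is congruent to $(p-1)\Sigma$ modulo $p^r$.
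\qed

We use two published results. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, no algorithm decides whether a polynomial with integer coefficients has a zero in nonnegative integers. By Ingham's theorem \cite{Ing}, the interval $(X,X+X^{2/3}]$ contains a prime for all sufficiently large $X$.

\medskip
\noindent{\it Proof of Theorem \ref{main}.}
Given a polynomial $P$, regard it as a polynomial in one more variable, which does not occur in it, and apply Theorems \ref{isolate} and \ref{sums}.

If $P$ has no zero in nonnegative integers, then $\mathcal E$ is empty and the three congruences hold for all odd primes.

If $P$ has a zero, the extra variable gives infinitely many. Since $F$ is injective, it takes infinitely many values on them. For $X=4F^6$ we have $X^{2/3}<4F^4$, so all but finitely many of the disjoint intervals \eqref{window} contain a prime. Hence $\mathcal E$ is infinite, and the three congruences fail modulo $p$ for infinitely many primes.

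An algorithm for any one of the three types would thus decide whether $P$ has a zero.
\qed

\begin{cor}
The following statements hold for each of the types \eqref{A}, \eqref{B} and \eqref{C}.
\begin{itemize}
\item[{\rm(1)}] There is no computable function $B$ of the data such that a congruence holding for the odd primes $p\le B$ must hold for all odd primes.
\item[{\rm(2)}] Let $\mathcal T$ be a consistent, recursively axiomatized theory containing Peano arithmetic. Some congruence of this type holds for all odd primes but is not provable in $\mathcal T$.
\item[{\rm(3)}] One can construct a congruence of this type that holds for all odd primes if and only if the Riemann hypothesis is true.
\end{itemize}
\end{cor}

\pf
The congruence at a given prime can be checked by a finite computation, so (1) follows from Theorem \ref{main}.

For (2), a false congruence is refuted by such a computation, and so $\mathcal T$ proves only true ones. If it proved all the true ones, a simultaneous search for a proof and for a failing prime would contradict Theorem \ref{main}.

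For (3), Davis, Matiyasevich and Robinson \cite{DMR} showed that the Riemann hypothesis is equivalent to the unsolvability of a particular Diophantine equation. Apply the proof of Theorem \ref{main} to that equation.
\qed

\begin{ex}
{\rm For the two terms studied in \cite{HMZ}, the summand of \eqref{B} is, up to the factor $\pm1/32$,
\[
(-1)^l\bigl((4l+1)^3+3(4l+1)\bigr)\frac{(1/2)_l^3}{l!^3}
\qquad\text{or}\qquad
\bigl((4l+1)^3+(4l+1)\bigr)\frac{(1/2)_l^4}{l!^4}.
\]
The moduli are $p^3$ and $p^4$, respectively.}
\end{ex}

\begin{ex}
{\rm Modulo $p$, the series \eqref{vH} itself can be used. Let $r=3$ and $z=-1$. Lucas' theorem gives $t_{pi+j}\equiv t_it_j\pmod p$ for $0\le j<p$, and $t_j\equiv\binom hj^3\pmod p$. The substitution $j\mapsto h-j$ changes the sign of $4j+1$ modulo $p$, so $\sum_{j<p}(4j+1)t_j\equiv0\pmod p$. It follows that
\[
\sum_{l=0}^{pn}(4l+1)t_l\equiv t_n\pmod p .
\]
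Hence no algorithm decides, from $H$ and $L$, whether
\[
\sum_{k=0}^{p^H-1}\ \sum_{l=0}^{pL(p,k)}(-1)^l(4l+1)\left(\frac{(1/2)_l}{l!}\right)^3\equiv0\pmod p
\]
for all odd primes $p$.}
\end{ex}

\noindent{\it Remark 1.} Single sums suffice if a free parameter is allowed. Consider the statement that
\[
\sum_{l=0}^{L(p,n)-1}\Bigl(z\bigl(l+\tfrac12\bigr)^r-l^r\Bigr)t_l\equiv0\pmod{p^r}\qquad\text{for all }0\le n<p^H .
\]
By \eqref{tele} and \eqref{kummer}, it says that no $L(p,n)$ is low. Omit the tests \eqref{two} from the proof of Theorem \ref{isolate}. By Theorem \ref{encode}, the statement then holds for all odd primes if $P$ has no zero, and fails for all large primes if $P$ has one. So it is undecidable even whether it holds for infinitely many primes. With the limit $np-1$ in place of $L(p,n)-1$, Theorem \ref{linear} handles every polynomial weight.

\medskip
Call a term \emph{proper} if it is a product of a polynomial, powers $z_i^{k_i}$, and factors $(\alpha)_\lambda^{\pm1}$ in which $\lambda$ is an integer linear form in the summation variables. Our construction needs the square of a summation variable in a denominator or in a limit, so it does not apply to proper terms summed over boxes. We expect the answer to be different there, but we have no proof.

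\begin{conj}\label{conj}
There is an algorithm which, given $e\geq1$ and a proper hypergeometric term on $\mathbb{N}^s$ with rational coefficients and parameters, decides whether its sum over $\{0,\ldots,p-1\}^s$ is divisible by $p^e$ for all but finitely many primes $p$.
\end{conj}

\end{document}
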